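# The extremal sets for $|\{a+b:\ a\in A,\ b\in B,\ P(a,b)\ne0\}|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Pan and Sun, a nonempty sumset restricted by a polynomial $P$ of degree $d$ has at least $\min\{p-d,\ |A|+|B|-1-2d\}$ elements. Over $\mathbb Z/p\mathbb Z$ and over fields of characteristic zero, we determine all $A$, $B$ and $P$ for which its size is $|A|+|B|-1-2d<p-d$. Up to natural symmetries, the nontrivial extremal sets are arithmetic progressions, the quadratic residues, and three families of small sets attached to the root systems $A_2$, $B_2$ and $G_2$. This extends the inverse theorems of Vosper and Károlyi to every polynomial restriction.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic $p$, with the convention that $p=\infty$ in characteristic zero. For finite nonempty sets $A,B\subseteq\mathbb F$ and a polynomial $P\in\mathbb F[x,y]$ of degree $d$, put
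$$C=\{a+b:\ a\in A,\ b\in B,\ P(a,b)\ne0\}.\tag1$$

When $P=1$, the Cauchy–Davenport theorem gives $|C|\ge\min\{p,|A|+|B|-1\}$. Vosper [V] found the extremal sets in $\mathbb Z/p\mathbb Z$: if $|A|,|B|\ge2$ and $|C|=|A|+|B|-1\le p-2$, then $A$ and $B$ are arithmetic progressions with the same difference.

When $P=x-y$ and $A=B$, the bound $|C|\ge\min\{p,2|A|-3\}$ was conjectured by Erdős and Heilbronn and proved by Dias da Silva and Hamidoune [DH]. Alon, Nathanson and Ruzsa [ANR] reproved it by the polynomial method. Károlyi [K1] showed that only arithmetic progressions are extremal if $|A|\ge5$ and $2|A|-3<p$. For the same restriction with $A\ne B$, see [K2] and the recent papers [LLL] and [ZL].

Pan and Sun [PS] treated an arbitrary polynomial. After $P$ is reduced modulo $\prod_{a\in A}(x-a)$ and $\prod_{b\in B}(y-b)$, their Theorem 1 gives
$$|C|\ge\min\{p-d,\ |A|+|B|-1-2d\}\qquad\text{whenever }C\ne\emptyset.\tag2$$
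Sun and Zhao [SZ] extended (2) to several summands.

Which sets and which polynomials give $|C|=|A|+|B|-1-2d<p-d$? We answer this for every $d$ and every prime $p$, with no assumption on the form of $P$.

We need some notation. Intervals denote sets of integers, or their images in $\mathbb F$. We write $(x)_i=x(x-1)\cdots(x-i+1)$. If $g$ is monic of degree $k$, then $\sigma_j(g)$ is the coefficient of $x^{k-j}$ in $g$, taken to be $0$ for $j>k$. Let
$$R=\mathbb F[x_1,x_2,x_3]/(x_1+x_2+x_3),$$
which we identify with $\mathbb F[x,y]$ by $x=x_1$ and $y=x_2$.

Call a triple $(k_1,k_2,k_3)$ of positive integers *admissible* if
$$k_1+k_2+k_3=2n+1\quad\text{with}\quad \max_i k_i\le n<p.$$
We then put $d_i=n-k_i$ for $i=1,2,3$, and $d_4=p-1-n$. Thus $k_1=d_2+d_3+1$, and symmetrically.

A triple $(g_1,g_2,g_3)$ of monic polynomials with admissible degrees $(k_1,k_2,k_3)$ is *critical* if
$$g_1(x_1)h_1+g_2(x_2)h_2+g_3(x_3)h_3=0\tag3$$
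for some $h_i\in R$, not all zero, with $\deg h_i\le d_i$.

Our main tool says that very few coefficients determine a critical triple.

**Lemma 1.** *Let $(g_1,g_2,g_3)$ and $(\tilde g_1,\tilde g_2,\tilde g_3)$ be different critical triples over any field. Suppose that they have the same degrees, with*
$$2\le k_1\le k_3\le k_2\quad\text{and}\quad k_2+k_3\le p,$$
*and that $\sigma_1(g_i)=\sigma_1(\tilde g_i)$ for $i=1,2$. Let $j$ be least such that $\sigma_j(g_i)\ne\sigma_j(\tilde g_i)$ for some $i$. Then $\sigma_j(g_3)\ne\sigma_j(\tilde g_3)$. Moreover, either $j=2$, or $k_1=k_3=j=(p-1)/2$, or*
$$(k_1,k_2,k_3;j)\in\{(3,3,3;3),\ (4,5,4;4),\ (7,7,7;6)\}.$$

Two triples $(A_1,A_2,A_3)$ of subsets of $\mathbb F$ are *equivalent* if one arises from the other by a sequence of the following operations:

- permuting the sets;
- replacing each $A_i$ by $\rho A_i+t_i$, where $\rho\ne0$ and $t_1+t_2+t_3=0$;
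- when $\mathbb F=\mathbb Z/p\mathbb Z$, replacing two of the sets by their complements.

Complementing $A_1$ and $A_3$ changes $(d_1,d_2,d_3,d_4)$ to $(d_3,d_4,d_1,d_2)$. Hence equivalence preserves the admissibility of the sizes and permutes these four numbers.

The following triples will be called *standard*. In (iii)–(v), the elements listed in each set are distinct and $r+s+t=0$. In (vi), $\mathbb F=\mathbb Z/p\mathbb Z$ and $Q$ is the set of nonzero squares.

| Type | Triple | Conditions | $d_1,d_2,d_3$ |
|---|---|---|---|
| (i) | $(\{0\},X,-X)$ | $0<\lvert X\rvert<p$ | $\lvert X\rvert-1,\ 0,\ 0$ |
| (ii) | $([0,k),\ [0,l),\ -[d,k+l-1-d))$ | $0\le d<\min\{k,l\}$, $k+l-1-d<p$ | $l-1-d,\ k-1-d,\ d$ |
| (iii) | $(T,T,T)$, $T=\{r,s,t\}$ | $p\ge7$ | $1,1,1$ |
| (iv) | $(S,S,\{0,\pm r\pm s\})$, $S=\{\pm r,\pm s\}$ | $p\ge11$ | $2,2,1$ |
| (v) | $(G,G,G)$, $G=\{0,\pm r,\pm s,\pm t\}$ | $p\ge17$ | $3,3,3$ |
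| (vi) | $(Q,Q,Q)$ | $p\ge11$, $p\equiv3\pmod4$ | $\frac{p-3}4,\frac{p-3}4,\frac{p-3}4$ |
| (vi) | $(Q,Q,\mathbb F\setminus Q)$ | $p\ge13$, $p\equiv1\pmod4$ | $\frac{p-1}4,\frac{p-1}4,\frac{p-5}4$ |

Lemma 1 leads to the following classification.

**Theorem 1.** *Let $\mathbb F$ be $\mathbb Z/p\mathbb Z$ or a field of characteristic zero. Let $A,B,C$ be finite nonempty subsets of $\mathbb F$, and let $d\ge0$ be an integer with*
$$|C|=|A|+|B|-1-2d<p-d.\tag4$$
*Then (1) holds for some polynomial $P$ of degree $d$ if and only if $(A,B,-C)$ is equivalent to a standard triple. In that case $P$ is unique up to a constant factor.*

*For the standard triples themselves, $P=1$ in type (i) and $P=x-y$ in types (iii) and (iv). In types (ii), (v) and (vi), respectively,*
$$P=\sum_{i=0}^d(-1)^i\binom di\frac{(x)_i\,(y)_{d-i}}{(k-1)_i\,(l-1)_{d-i}},\tag5$$
$$P=(x-y)(x^2-xy+y^2-r^2-rs-s^2),\tag6$$
$$P=\prod_{\tau\in Q\cap(Q-1)}(y-\tau x).\tag7$$

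*Remark 1.* The inequality in (4) cannot be dropped. Take any $A,B\subseteq\mathbb Z/p\mathbb Z$ with $|A|+|B|=p+d+1$, and let $P$ be a product of $d$ distinct factors $x+y-c$. Then $|C|=p-d=|A|+|B|-1-2d$.

Over the remaining fields of characteristic $p$, our proof gives the classification, with types (i)–(v), provided any two of $|A|,|B|,|C|$ have sum less than $p-1$. We do not treat larger sets in those fields.

*Remark 2.* The idea of comparing, one at a time, the coefficients in an identity supplied by the Combinatorial Nullstellensatz is Károlyi's [K1]. We solve the resulting equations for all $d$ at once by the tridiagonalization of the hypergeometric operator (see [GIVZ]). The polynomial (5) is a form of the classical Hahn polynomial.

The sets in (iii)–(v) are weights of representations of types $A_2$, $B_2$ and $G_2$. The list was suggested by Dynkin's classification of Lie algebras containing a principal $\mathfrak{sl}_2$ [D] and by its analogue in characteristic $p$ [CEN]. The proofs use no Lie theory.

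We prove Lemma 1 in Section 2 and Theorem 1 in Section 3. Here are two consequences, with $\mathbb F$ as in Theorem 1.

**Corollary 1.** *Suppose that the set $C$ in (1) satisfies (4), and that $|A|,|B|,|C|\in[2,p-2]$. Then $A$, $B$ and $C$ are arithmetic progressions with the same difference in each of the following cases:*

*(a) $d=0$;*

*(b) $4\le d<(p-5)/4$;*

*(c) $\min\{|A|,p-|A|\}\notin\{3,4,5,7,(p-1)/2\}$.*

*Proof.* A triple equivalent to one of type (i) contains a set of size $1$ or $p-1$. In types (iii)–(vi), each of $d_1,\dots,d_4$ lies in $\{1,2,3\}$ or is at least $(p-5)/4>0$, and each set has a size excluded in (c). Only type (ii) remains.

Put $I(k)=\{k-1,k-3,\dots,1-k\}$. A dilation and translations turn a triple of type (ii) into $(I(k_1),I(k_2),I(k_3))$. In $\mathbb Z/p\mathbb Z$ the complement of $I(k)$ is $I(p-k)$. So every triple equivalent to one of type (ii) arises from a triple of that type by a dilation and translations alone. ∎

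**Corollary 2.** *Let $|A|=k\ge5$, $|B|=l\ge5$, $k+l\le p+1$ and $\deg P=1$. Then $|C|=k+l-3$ if and only if there are $a_0,b_0\in\mathbb F$ and $h\ne0$ such that*
$$A=a_0+h[0,k),\qquad B=b_0+h[0,l),$$
*and $P$ vanishes at $(a_0,b_0)$ and at $(a_0+(k-1)h,\ b_0+(l-1)h)$.*

*Proof.* Apply Theorem 1 with $d_3=1$, $d_1=l-2\ge3$ and $d_2=k-2\ge3$. In types (v) and (vi), none of $d_1,\dots,d_4$ equals $1$. In types (i), (iii) and (iv), if one of them equals $1$ then at most one exceeds $2$. So we are in type (ii), where (5) reads $y/(l-1)-x/(k-1)$. The proof of Corollary 1 shows that no permutations or complements are needed. ∎

*Remark 3.* Corollary 1(a) is Vosper's theorem. Corollary 2 with $P=x-y$ gives the theorem of Károlyi quoted above.

Type (vi) shows that extremal sets other than progressions can be arbitrarily large, with arbitrarily large complements. The first example has $p=11$, $A=B=\{1,3,4,5,9\}$ and $P=(y-3x)(y-4x)$. Here $C=\{2,6,7,8,10\}$.

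## 2. Proof of Lemma 1

Fix an admissible triple $(k_1,k_2,k_3)$. By a *relation of type $(l_1,l_2,l_3)$* we mean an identity $\sum_i g_i(x_i)h_i=0$ in $R$, where $g_i$ is monic of degree $l_i$ and the $h_i$ are not all zero. Its *degree* is $\max_i(l_i+\deg h_i)$.

The next lemma is essentially the bound (2). We prove it by the usual Mason–Stothers argument.

**Lemma 2.** *(a) A relation of type $(k_1,k_2,k_3)$, or of this type with one entry lowered by $1$, has degree at least $n$.*

*(b) Up to a constant factor, there is exactly one nonzero triple of forms $H_i$ of degrees $d_i$ with $\sum_i x_i^{k_i}H_i=0$. Moreover, $x_i\nmid H_i$ for each $i$.*

*Proof.* Consider a relation of type $(l_1,l_2,l_3)$ and degree $m\le n$. Its component of degree $m$ is an identity $U_1+U_2+U_3=0$, where the forms $U_i$ are not all zero and $x_i^{l_i}\mid U_i$.

If $U_1$ and $U_2$ are linearly dependent, then two of the $U_i$ are nonzero and proportional. Otherwise their Jacobian is nonzero, because $m<p$. It has degree $2m-2$ and is divisible by $x_i^{l_i-1}$ whenever $l_i\ge1$. Consequently
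$$m\ge l_i+l_{i'}\ \text{ for some }i\ne i',\qquad\text{or}\qquad 2m\ge l_1+l_2+l_3-1.$$
Since $k_i+k_{i'}\ge n+1$, this proves (a). It also rules out a relation of degree $n$ with one $k_i$ raised by $1$.

The forms $H_i$ exist because $\sum_{i=1}^3(d_i+1)=n+2$ exceeds the dimension $n+1$ of the space of forms of degree $n$. By the last observation, every nonzero solution has $x_i\nmid H_i$. As divisibility of $H_1$ by $x_1$ is a single linear condition, the solution space has dimension one. ∎

It follows that the $h_i$ in (3) are unique up to a common constant factor, and that they can be scaled to have leading forms $H_i$.

*Proof of Lemma 1.* In this proof we write $(x,y,z)=(x_1,x_2,x_3)$, $(a,b,c)=(k_1,k_2,k_3)$ and $d=d_3$. The hypotheses give
$$d_2\le d\le d_1,\qquad d\ge1,\qquad a+b\le p,\qquad 2c<p.$$

**Step 1. A linear relation.** Choose relations (3) for the two triples, with $h_i$ and $\tilde h_i$ both having leading form $H_i$. Subtracting them gives
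$$\sum_i(g_i-\tilde g_i)h_i+\sum_i\tilde g_i(h_i-\tilde h_i)=0.\tag8$$
The first sum has degree at most $M=n-j$. Each term of the second sum has degree less than $n$. If one of these terms had degree greater than $M$, the top component of (8) would contradict Lemma 2(a).

Let $R_M$ be the space of forms of degree $M$. Put
$$J=(x^a,y^b,z^c),\qquad V=R_M/(J\cap R_M),\qquad \varepsilon_i=\sigma_j(g_i)-\sigma_j(\tilde g_i).$$
Let $E_i\in V$ be the class of $\varepsilon_ix_i^{k_i-j}H_i$, with $E_i=0$ if $\varepsilon_i=0$. The component of degree $M$ in (8) gives
$$E_1+E_2+E_3=0.\tag9$$

If $\varepsilon_i\ne0$, then $E_i\ne0$. Otherwise $x_i^{k_i-1}H_i\in J$, and since $x_i\nmid H_i$ this gives a relation of degree $n-1$ forbidden by Lemma 2(a). So at least two of the $\varepsilon_i$ are nonzero. It follows that $2\le j\le c$. Put $\lambda=j(j-1)$, which is nonzero in $\mathbb F$.

**Step 2. Three operators.** Let $D$ be the derivation of $R$ with $Dx=1$, $Dy=-1$ and $Dz=0$. Define
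$$L_3=xyD^2+\big((b-1)x-(a-1)y\big)D.$$
Define $L_1$ and $L_2$ by permuting $(x,a),(y,b),(z,c)$ cyclically, so that $L_i$ commutes with multiplication by $x_i$. By Leibniz's rule, each $L_i$ preserves each of the ideals $(x^a)$, $(y^b)$ and $(z^c)$. It also preserves the grading, so it acts on $V$.

Applying $L_3$ to $\sum_i x_i^{k_i}H_i=0$ and using Lemma 2(b), we see that $H_3$ is an eigenvector of $L_3$. Reduction modulo $z$ shows that the eigenvalue is $d(a+b-1-d)=nd$. By symmetry, $L_iH_i=nd_iH_i$ for each $i$.

In the coordinates $x,y$ we have
$$L_1+L_2+L_3=-(x^2\partial_x^2+2xy\partial_x\partial_y+y^2\partial_y^2)+(2n-2)(x\partial_x+y\partial_y).$$
This acts on $R_M$ as the scalar $M(2n-1-M)=n(n-1)-\lambda$. Hence the operators $N_i=nd_i-L_i$ on $V$ satisfy
$$N_iE_i=0\quad(i=1,2,3),\qquad N_1+N_2+N_3=\lambda.$$
By (9) we have $N_2(E_1+E_3)=0$, which now reads
$$(\lambda-N_3)E_1=(N_1-\lambda)E_3.\tag{10}$$

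**Step 3. A basis of $V$.** The substitution $(x,y,z)=(u,1-u,-1)$ identifies $R_M$ with the polynomials in $u$ of degree at most $M$. Here $u^i$ corresponds to $x^i(-z)^{M-i}$. Put $\varphi(i)=(i-d)(i-n)$ and $\psi(i)=i(i-a)$. Direct differentiation gives
$$N_3u^i=\varphi(i)u^i-\psi(i)u^{i-1},\qquad N_1u^i=\psi(i+j)u^i-\varphi(i+j)u^{i+1}.$$
We use the first formula to define $N_3$ on all of $\mathbb F[u]$. Every monic quadratic $f$ satisfies
$$f(i\pm j)=jf(i\pm1)-(j-1)f(i)+\lambda.\tag{11}$$
Therefore, as operators on $R_M$,
$$N_1=\lambda(1-u)+(j-1)uN_3-jN_3u.\tag{12}$$

The values $\varphi(s)$ for $s\in[0,a)$ are distinct in $\mathbb F$, since
$$\varphi(s)-\varphi(s')=(s'-s)(a+b-1-s-s').$$
So for $s\in[0,a)$ there is a unique monic $\pi_s$ of degree $s$ with $N_3\pi_s=\varphi(s)\pi_s$. This equation also holds for $\pi_a=u^a$. Put $\pi_{-1}=0$ and
$$v_m=\pi_{d-m},\qquad \nu(m)=\varphi(d-m)=m(c+m).$$

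The $\pi_s$ are the monic Jacobi polynomials for the formal weight $u^{-a}(1-u)^{-b}$. For $s=d-m\in[0,a)$, their classical recurrence [S, (4.5.1)] takes the form
$$uv_m=v_{m-1}+\beta_mv_m+\gamma_mv_{m+1},\tag{13}$$
where
$$\beta_m=\frac12+\frac{a^2-b^2}{2((c+2m)^2-1)},\qquad
\gamma_m=-\frac{s(a-s)(b-s)(a+b-s)}{(a+b-2s)^2((a+b-2s)^2-1)}.\tag{14}$$
The last term of (13) is absent when $s=0$.

To justify this over $\mathbb F$, first regard $b$ as an indeterminate over $\mathbb Q$, with $c+2m=a+b-1-2s$. The denominators in $\pi_0,\dots,\pi_a$ are products of the differences $\varphi(s)-\varphi(s')$ above. So (13) specializes to $\mathbb F$, and each formula in (14) holds whenever its denominator is nonzero in $\mathbb F$. In particular, $\gamma_m\ne0$ for $1\le s<a$.

Now we determine $V$. Modulo the multiples of $u^a$, the space $R_M$ has the basis $\pi_s$ with $0\le s\le\min\{a-1,M\}$.

- The multiples of $z^c$ are spanned by the $\pi_s$ with $s\le M-c=d-j$.
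- The multiples of $(1-u)^b$ inject into this quotient, because $M<a+b$. On their basis $(1-u)^i$, $b\le i\le M$, the operator $N_3$ is triangular with eigenvalues $\varphi(i)=\varphi(n+d-i)$. Their image is therefore spanned by the $\pi_s$ with $d+j\le s<a$.

Hence $V$ has the basis $v_m$, $-m_-\le m\le m_+$, where
$$m_-=\min\{j-1,\ d_2,\ c-j\},\qquad m_+=\min\{j-1,\ d\}\ge1.$$
In this basis $N_3v_m=\nu(m)v_m$, with distinct eigenvalues. By (11)–(13),
$$N_1v_m=-\nu(m-j)\,v_{m-1}+\big(\lambda-\beta_m(\lambda+\nu(m))\big)v_m-\gamma_m\nu(m+j)\,v_{m+1},\tag{15}$$
where terms with index outside $[-m_-,m_+]$ are omitted.

Since $2j\le2c<p$, the coefficient of $v_{m-1}$ in (15) is nonzero for $-m_-<m\le m_+$. For $-m_-\le m<m_+$, the coefficient of $v_{m+1}$ is nonzero unless $m=p-c-j$. Note that $p-c-j\ge1$.

**Step 4. The coordinates of $E_1$.** If $E_1=0$, then $E_3$ is a nonzero multiple of $v_0$, and (10) gives $N_1v_0=\lambda v_0$. This is false, because $v_1$ occurs in $N_1v_0$. So $E_1\neq0$.

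Write $E_1=\sum_m e_mv_m$, with $e_m=0$ outside $[-m_-,m_+]$. Let $\mu$ be the largest index with $e_\mu\ne0$. From $N_1E_1=0$ and (15) we obtain
$$e_{-m_-}\ne0,\qquad 1\le\mu\le m_+,\qquad \mu\in\{j-1,\ d,\ p-c-j\}.\tag{16}$$
Also, no two consecutive $e_m$ with indices in $[-m_-,\mu]$ vanish, since all the later ones would then vanish.

In particular, $E_1$ is not an eigenvector of $N_3$. Thus $E_3\ne0$ by (10), and $E_2\ne0$ by (9). So every $\varepsilon_i$ is nonzero. This proves the first assertion of the lemma and shows that $j\le a$.

Assume from now on that $j\ge3$, and scale the $E_i$ so that $E_3=v_0$. By (10),
$$\nu(m)=\lambda\quad\text{whenever } |m|\ge2\text{ and }e_m\ne0.\tag{17}$$
There is at most one such $m$. Hence $\mu\le3$. Since (16) gives $\mu\ge m_-$, we also have $m_-\le1$.

Equation (10) further shows that $e_0=-\beta_0$, and that the coefficient of $v_{\pm1}$ in $N_1v_0$ equals $(\lambda-\nu(\pm1))e_{\pm1}$. So $e_{\pm1}\ne0$ whenever $\pm1\in[-m_-,m_+]$. For such a sign, the coefficient of $v_{\pm1}$ in $N_1E_1=0$ shows that $e_{\pm2}=0$ if and only if
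$$\lambda-\beta_0(\lambda-\nu(\pm1))-\beta_{\pm1}(\lambda+\nu(\pm1))=0.$$
Using (14) and $\nu(\pm1)=1\pm c$, we find that the left side equals
$$-\frac{(a^2-b^2)(\lambda-2)}{(c\mp1)(c\pm3)}.$$
For the upper sign this use of (14) is valid, as $3\le c<p/2$. For the lower sign it is valid when $a^2\ne b^2$ in $\mathbb F$. Indeed, in that case $a<b$ and $a+b<p$, so that
$$(c+2m)^2-1=(a+b-2s)(a+b-2s-2)\ne0\qquad(0\le s<a).$$

Now $\lambda-2=(j-2)(j+1)\ne0$ and $e_{-2}=0$. We conclude that
$$e_2=0\iff a^2=b^2\text{ in }\mathbb F,\qquad\text{and}\qquad m_-=1\implies a^2=b^2\text{ in }\mathbb F.\tag{18}$$

**Step 5. The possible degrees.** First we show that $d_2\ge1$. If $d_2=0$, then
$$j-1\le a-1=d=b-c\le p-c-j,$$
so $\mu=j-1$ by (16). Then (17) gives $j(j-1)=(j-1)(c+j-1)$. This says $c=1$ in $\mathbb F$, which is false.

*Case 1: $a^2\ne b^2$ in $\mathbb F$.*

By (18) we have $m_-=0$, so $j=c=a$. Also $e_2\ne0$, so (17) gives $c(c-1)=2(c+2)$, that is, $(c-4)(c+1)=0$. Hence $j=a=c=4$. Since $4=d_2+d+1$ and $1\le d_2\le d$, we get $d=d_1=2$ and $b=5$.

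*Case 2: $a^2=b^2$ in $\mathbb F$.*

As $a\le c\le b\le p-c$, we have $a=c$ and $b\in\{c,p-c\}$. Thus $d_1=d$, $b=2d+1$ and $c=d+d_2+1$. Since $e_2=0$, either $\mu=1$ or $\mu=3$.

If $\mu=1$, then (16) gives $d=1$ or $c+j=p-1$. In the first case $a=b=c=j=3$. In the second case $a=c=j=(p-1)/2$.

Let $\mu=3$. Then $d\ge3$, $j\ge4$, $p\ge11$, and $\lambda=3(c+3)$ by (17). If $d_2=1$, then $b=c$ would force $d=1$, while $b=p-c$ would force $p=3d+3$. So $d_2\ge2$. It follows that $c\ge6$, and $m_-\le1$ gives $j\in\{c-1,c\}$.

Suppose that $j=c$. Then $c^2-4c-9=0$ in $\mathbb F$, and (16) gives $d=3$ or $p=2c+3$. If $d=3$, then $c\in\{6,7\}$ and $c^2-4c-9\in\{3,12\}$. If $p=2c+3$, then $4(c^2-4c-9)=-3$ in $\mathbb F$. Both are impossible.

So $j=c-1$, and $\lambda=3(c+3)$ becomes $(c-7)(c+1)=0$. Hence $a=c=7$ and $j=6$. As $b$ is odd, $b=7$. ∎

## 3. Proof of Theorem 1

For finite sets $A_1,A_2,A_3\subseteq\mathbb F$, put $k_i=|A_i|$ and $g_i(x)=\prod_{a\in A_i}(x-a)$. We call $(A_1,A_2,A_3)$ *critical* if $(g_1,g_2,g_3)$ is critical. Write $C(P)$ for the set (1) with $A=A_1$ and $B=A_2$.

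**Lemma 3.** *Suppose that $(k_1,k_2,k_3)$ is admissible. Then $(A_1,A_2,A_3)$ is critical if and only if $C(P)\subseteq-A_3$ for some nonzero $P$ of degree at most $d_3$. Such a $P$ is unique up to a constant factor, has degree $d_3$, and satisfies $C(P)=-A_3$.*

*Proof.* The inclusion says that $g_3(x_3)P$ vanishes on $A_1\times A_2$. By the Combinatorial Nullstellensatz [A, Theorem 1.1], a polynomial $f$ vanishes on $A_1\times A_2$ exactly when $f=g_1(x)f_1+g_2(y)f_2$ with $\deg f_i\le\deg f-k_i$. So the inclusion is equivalent to a relation (3) with $h_3=P$. Lemma 2 gives the uniqueness and the degree of $h_3$.

If $C(P)$ missed an element of $-A_3$, the same argument would give a relation of type $(k_1,k_2,k_3-1)$ and degree less than $n$. This contradicts Lemma 2(a). ∎

**Lemma 4.** *A triple equivalent to a critical triple is critical.*

*Proof.* Only complementation needs an argument. Let $\mathbb F=\mathbb Z/p\mathbb Z$ and $g_i^*=(x^p-x)/g_i$. On each line $x_2=b$ with $b\in A_2$, we have the polynomial identities
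$$g_1(x_1)h_1=-g_3(x_3)h_3,\qquad g_1(x_1)g_1^*(x_1)=-g_3(x_3)g_3^*(x_3).$$
Thus $g_1^*(x_1)h_3-g_3^*(x_3)h_1$ vanishes identically on each of these lines, and so is divisible by $g_2(x_2)$.

This gives a relation for $(g_1^*,g_2,g_3^*)$ of degree $p-1-d_2$. That number is the value of $n$ for the sizes $(p-k_1,k_2,p-k_3)$. ∎

*Proof of Theorem 1.* Put $(A_1,A_2,A_3)=(A,B,-C)$ and $n=|C|+d$. By (4), $k_1+k_2+k_3=2n+1$ and $n<p$.

If (1) holds, then $P(x,b)$ is a nonzero polynomial for some $b\in B$. Hence $|C|\ge|A|-d$, and likewise $|C|\ge|B|-d$. So the sizes are admissible, with $d_3=d$.

By Lemmas 3 and 4, it remains to prove two things: the standard triples are critical, with the stated polynomials, and every critical triple is equivalent to a standard one.

**The standard triples are critical.** In each type the stated $P$ has degree $d_3$, as the table and the count below show. We check that $C(P)\subseteq-A_3$. This is immediate in types (i), (iii) and (iv).

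In type (ii), apply the identity $\sum_a\binom{k-1}a(a)_iX^a=(k-1)_iX^i(1+X)^{k-1-i}$ to (5). The binomial theorem then gives
$$\sum_{a=0}^{k-1}\sum_{b=0}^{l-1}\binom{k-1}a\binom{l-1}bP(a,b)X^aY^b=(Y-X)^d(1+X)^{k-1-d}(1+Y)^{l-1-d}.$$
The binomial coefficients on the left are nonzero in $\mathbb F$. So $P(a,b)\ne0$ implies $d\le a+b\le k+l-2-d$.

In type (v), let $a,b\in G$ with $a+b\notin G$. Then either $a=b$, or $a$ and $-b$ are distinct elements of the same one of the sets $\pm\{r,s,t\}$. In the latter case $a^2-ab+b^2=r^2+rs+s^2$. So (6) vanishes at $(a,b)$.

In type (vi), the familiar count of consecutive quadratic residues gives $|Q\cap(Q-1)|=\lfloor(p-3)/4\rfloor=d_3$. If $a$, $b$ and $a+b$ all lie in $Q$, then $b/a\in Q\cap(Q-1)$, so (7) vanishes at $(a,b)$. Thus $C(P)\subseteq\mathbb F\setminus Q$. This suffices when $p\equiv1\pmod4$. When $p\equiv3\pmod4$ we also have $0\notin Q+Q$, so $C(P)\subseteq-Q$.

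**Every critical triple is equivalent to a standard one.** Choose an equivalent triple with $k_1+k_2+k_3$ least, and order it so that $k_1\le k_3\le k_2$. Then $k_2+k_3\le p$, since otherwise complementation would lower the sum.

If $k_1=1$, then $d_3=0$ and $-A_3=A_1+A_2$. This is type (i) after a translation. So let $k_1\ge2$, and translate the sets so that $\sigma_1(g_1)=\sigma_1(g_2)=0$.

We compare $(g_1,g_2,g_3)$ with *model* triples $(\tilde g_1,\tilde g_2,\tilde g_3)$ over the algebraic closure $\mathbb E$ of $\mathbb F$. Their roots, counted with multiplicity, are:

- $(hI(k_1),hI(k_2),hI(k_3))$ with $h\in\mathbb E$, where $I(k)$ is as in the proof of Corollary 1;
- the lists in types (iii)–(v), with arbitrary $r,s\in\mathbb E$;
- the triple of type (vi) multiplied by $h\in\mathbb E$.

Every model is critical. For $h\ne0$ this follows from what we have just proved, and for $h=0$ from Lemma 2(b). In types (iii)–(v), first let $r$ and $s$ be indeterminates. Division of $\tilde g_3(x_3)P$ by the monic polynomials $\tilde g_1(x)$ and $\tilde g_2(y)$ leaves no remainder. So we have a relation (3) with coefficients in $\mathbb F[r,s]$. Any specialization of it still has $h_3=P\ne0$.

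Order each model so that $k_1\le k_3\le k_2$, and write $k=k_3$. Every model has $\sigma_1(\tilde g_i)=0$ for all $i$. With $q=r^2+rs+s^2$ and $w=rst$, the polynomial $\tilde g_3$ is as follows:
$$\begin{array}{ll}
\text{(ii)}& x^k-\binom{k+1}3h^2x^{k-2}+\cdots,\\[2pt]
\text{(iii)}& x^3-qx-w,\\[2pt]
\text{(iv)}& (x^2-r^2)(x^2-s^2),\\[2pt]
\text{(v)}& x\big((x^3-qx)^2-w^2\big),\\[2pt]
\text{(vi)}& x^k-h^k.
\end{array}$$
Here $\binom{k+1}3\ne0$, because $2\le k<p/2$. The pair $(q,w)$ ranges over all of $\mathbb E^2$.

It suffices to show that $(g_1,g_2,g_3)$ equals a model. The parameters of that model then lie in $\mathbb F$ and its roots are simple, since the same is true of the roots of the $g_i$. The lower bounds on $p$ in types (iii)–(v) follow from $k_2+k_3\le p$.

*Case 1: $(k_1,k_2,k_3)$ is $(3,3,3)$, $(4,5,4)$ or $(7,7,7)$.*

Let $j_0$ be $3$, $4$ or $6$, respectively. We can choose a model of type (iii), (iv) or (v) with $\sigma_j(\tilde g_3)=\sigma_j(g_3)$ for both $j=2$ and $j=j_0$. By Lemma 1 the two triples are equal.

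*Case 2: $k_1=k_3=(p-1)/2$ and $p\ge11$.*

Here $k_2\in\{k,k+1\}$ is determined by parity, so the sizes are those of type (vi). If $\sigma_2(g_3)=0$, take the model of type (vi) with $h^k=-\sigma_k(g_3)$. By Lemma 1 it equals $(g_1,g_2,g_3)$.

If $\sigma_2(g_3)\ne0$, take a model of type (ii) with $\sigma_2(\tilde g_3)=\sigma_2(g_3)$, so that $h\ne0$. Write $g=\tilde g_3$, and suppose that the two triples differ. By Lemma 1, $g_3=g+\varepsilon$ for a nonzero constant $\varepsilon$.

The roots of $g$ are simple and lie in $h\mathbb F$, while those of $g_3$ are simple and lie in $\mathbb F$. So, with $\eta=h^{p-1}$, there are monic polynomials $f_1,f_2$ of degree $k+1$ such that
$$gf_1=x^p-\eta x,\qquad (g+\varepsilon)f_2=x^p-x.$$
Subtraction gives $g\,(f_1-f_2)=\varepsilon f_2+(1-\eta)x$. Hence $f_1-f_2=\varepsilon\ell$ for a monic linear polynomial $\ell$, and $\deg(f_1-g\ell)\le1$. Therefore
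$$\deg(x^p-g^2\ell)\le k+1<p-2.$$
As $\sigma_1(g)=0$, the coefficient of $x^{p-1}$ gives $\ell=x$. The coefficient of $x^{p-2}$ then gives $2\sigma_2(g)=0$, a contradiction.

*Case 3: all other sizes.*

Lemma 1 now allows only $j=2$. So $(g_1,g_2,g_3)$ equals a model of type (ii) with $\sigma_2(\tilde g_3)=\sigma_2(g_3)$. ∎
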